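# UNIQUENESS OF STATIC BLACK HOLES IN DILATON–AXION GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

Static asymptotically flat black holes with non-degenerate horizons are classified in dilaton–axion gravity with $p$ vector fields. No spatial symmetry is assumed, the horizon is allowed to have several components, and the electric, magnetic and axion fields are unrestricted. We prove that the horizon is connected and that the solution belongs to the Reissner–Nordström type family of Gal'tsov and Letelier. The proof uses a hidden second staticity condition, which follows from analyticity at infinity, and a divergence identity for the square root of a matrix Ernst potential.

---

Charged black holes of $N=4$ supergravity were first found with the axion switched off [1, 2]. Gal'tsov and Letelier [3, 4] included the axion and any number of vector fields, and obtained a spherically symmetric family closed under $U$-duality. Its rotating extension is also known [5]. Solution-generating methods do not tell whether other static black holes exist. For a single black hole this question was treated by $\sigma$-model methods in [6]. To exclude several black holes in equilibrium one needs the positive mass argument of Bunting and Masood-ul-Alam [7], which was extended to dilaton gravity by Masood-ul-Alam [8] and by Mars and Simon [9]. These works have one vector field and no axion. Rogatko [10] considered several vector fields with a trivial axion and left the case of an arbitrary axion as an open problem. The difficulty is that a static metric does not obviously force the matter into a time-reflection invariant truncation. Outside such truncations the known conformal factors are not available.

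Here we solve this problem for non-degenerate horizons and every $p$. We use positivity of mass in the form of Bray's mass–capacity inequality [11] and show that the field equations imply the opposite inequality. This strategy was applied to static vacuum by Miao [12], and to stationary vacuum, through a Harrison transformation into the $p=1$ theory, by Huang, Li, Li and Zhu [13]. The new ingredients are the constraint (9) and the identity (25) below.

We start from the action
$$
{\cal S}=\frac1{16\pi}\int\Big\{-R+2(\partial\phi)^2+\tfrac12e^{4\phi}(\partial\kappa)^2-e^{-2\phi}F^a_{\mu\nu}F^{a\mu\nu}-\kappa F^a_{\mu\nu}\tilde F^{a\mu\nu}\Big\}\sqrt{-g}\,d^4x,\tag{1}
$$
where $a=1,\dots,p$. The metric is static,
$$
ds^2=f\,dt^2-\gamma_{ij}dx^idx^j,\qquad \gamma_{ij}=f^{-1}h_{ij},\tag{2}
$$
and the scalars and field strengths do not depend on $t$. By a *static non-degenerate black hole* we mean a smooth solution with the following standard properties.

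(i) The slice $\Sigma$ is the union of a compact set and one asymptotic end. It is connected and simply connected, as topological censorship requires [14]. The electric and magnetic potentials $v^a,u^a$ of [4] are therefore globally defined.

(ii) The boundary $\partial\Sigma$ is a non-empty finite union of bifurcation surfaces. Thus it is totally geodesic, and $\gamma,\sqrt f,\phi,\kappa$ are smooth up to it. We have $f>0$ in the interior, while $f=0$ and $d\sqrt f\ne0$ on $\partial\Sigma$.

(iii) In the end, $f-1$, $h_{ij}-\delta_{ij}$, $\phi-\phi_\infty$, $\kappa-\kappa_\infty$, $v^a$, $u^a$ are $O(r^{-1})$, with the corresponding decay of three derivatives.

By $S$-duality we set $\phi_\infty=\kappa_\infty=0$. The mass and the total charges are defined by $f\sim1-2M/r$, $v^a\sim\sqrt2Q^a/r$, $u^a\sim\sqrt2P^a/r$. Our result is the following.

*Every static non-degenerate black hole of the theory (1) has a connected horizon and is spherically symmetric. After a duality rotation which makes $Q^aP^a=0$, it is given by*
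$$
\begin{gathered}
h=d\rho^2+(\rho^2-M_0^2)\,d\omega^2,\qquad f=\frac{\rho^2-M_0^2}{(\rho+M_1)(\rho+M_2)},\qquad e^{2\phi}=\frac{\rho+M_2}{\rho+M_1},\qquad\kappa=0,\\
v^a=\frac{\sqrt2Q^a}{\rho+M_1},\qquad u^a=\frac{\sqrt2P^a}{\rho+M_2},\qquad M_1=\sqrt{M_0^2+2Q^2},\qquad M_2=\sqrt{M_0^2+2P^2},
\end{gathered}\tag{3}
$$
*where $\rho>M_0>0$, $2M=M_1+M_2$, and $d\omega^2$ is the metric of the unit sphere.*

As shown in [4], the stationary field equations say that $(f,\chi,v^a,u^a,\phi,\kappa)$ is a harmonic map from $(\Sigma,h)$ to the space with metric
$$
{\cal G}=\frac{df^2+\tau^2}{2f^2}+2d\phi^2+\tfrac12e^{4\phi}d\kappa^2-\frac1f\Big\{e^{-2\phi}(dv^a)^2+e^{2\phi}(du^a-\kappa\,dv^a)^2\Big\},\tag{4}
$$
and that the Ricci tensor $R_{ij}$ of $h$ is the pull-back of ${\cal G}$. Here $\tau=d\chi+v^adu^a-u^adv^a$ is the twist. In our case $\tau=0$, and we normalize $\chi(\infty)=0$.

It is convenient to use real matrix Ernst potentials of the kind introduced by Herrera-Aguilar and Kechkin [15]:
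$$
G=f\begin{pmatrix}e^{2\phi}&\kappa e^{2\phi}\\ \kappa e^{2\phi}&e^{-2\phi}+\kappa^2e^{2\phi}\end{pmatrix},\qquad Z=\begin{pmatrix}v^a\\u^a\end{pmatrix},\qquad X=G-ZZ^T-\chi\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{5}
$$
The matrix $Z$ is $2\times p$, and $(X,Z)$ are coordinates on the target space. The matrix one-form $\Theta=dX+2\,dZ\,Z^T$ has symmetric part $dG$ and antisymmetric part proportional to $\tau$. In these terms
$$
{\cal G}=\tfrac14{\rm tr}(G^{-1}\Theta\,G^{-1}\Theta^T)-{\rm tr}(dZ^TG^{-1}dZ).\tag{6}
$$
For $\tau=0$ we have $dX=dG-2\,dZ\,Z^T$, and the field equations give
$$
\nabla(G^{-1}\nabla Z)=0,\qquad\nabla(G^{-1}\nabla G)=2G^{-1}\nabla Z\,\nabla Z^T,\qquad\nabla(G^{-1}\nabla X)=0,\tag{7}
$$
where $\nabla$ refers to $h$.

For a $2\times2$ matrix $A$ we denote by $A^*=GA^TG^{-1}$ its adjoint with respect to $G^{-1}$. We put
$$
\langle A,B\rangle=\tfrac12{\rm tr}(AB^*),\qquad \|A\|^2=\langle A,A\rangle,\qquad \|dZ\|^2=\tfrac12{\rm tr}(dZ^TG^{-1}dZ).
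$$
We also introduce
$$
S=\tfrac12dG\,G^{-1},\qquad J=\tfrac12dX\,X^{-1},\qquad K=S-J,\qquad W=XG^{-1}.\tag{8}
$$
In harmonic coordinates the field equations form an analytic elliptic system, so the solution is analytic in the interior of $\Sigma$ [16]. Since $X(\infty)=1$, the set $\det X\neq0$, on which $J$ is defined, is dense.

Clearly $S^*=S$. Our first aim is to show that also
$$
J^*=J.\tag{9}
$$
Consider the inversion $X\to X^{-1}$, $Z\to-X^{-1}Z$ (cf. [15]). It acts by
$$
G\to X^{-1}GX^{-T},\qquad\Theta\to X^{-1}(\Theta-4JG)X^{-T},\qquad dZ\to-X^{-1}(dZ-2JZ).\tag{10}
$$
The resulting change of (6) is $4\,{\rm tr}[G^{-1}J(G-ZZ^T-X)J^T]$. This vanishes because $G-ZZ^T-X$ is antisymmetric. So the inversion is an isometry which fixes the asymptotic point $(1,0)$ and has differential $-1$ there. In normal coordinates $\xi$ centred at this point it is $\xi\to-\xi$. By (10), equation (9) means that the inverted solution is also twist-free.

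To prove this we need the analytic structure of the solution at infinity. We follow the method used in vacuum by Beig and Simon and by Kundu [17]. Since ${\cal G}$ is indefinite, we build the conformal factor from an auxiliary $h$-harmonic function $\varphi\sim1/r$ on the end.

In normal coordinates ${\cal G}(\xi)$ is even, the Christoffel symbols $\Gamma(\xi)$ are odd, and $\Gamma(\xi)(\xi,\xi)=0$. In harmonic coordinates for $h$ the flat Laplacian of $h_{ij}$ is $O(r^{-4+\epsilon})$, and the gauge condition excludes a $1/r$ term. Hence $h_{ij}=\delta_{ij}+O(r^{-2+\epsilon})$. The flat Laplacians of $\xi$ and $\varphi$ are then $O(r^{-5+\epsilon})$, so each consists of a monopole, a dipole and a remainder $O(r^{-3+\epsilon})$. These estimates may be differentiated. In particular, $M$ is the ADM mass of $\gamma$. Put
$$
\Omega=\varphi^2,\qquad\tilde h=\Omega^2h,\qquad\eta=\xi/\varphi,\qquad\nu=|d\Omega|^2_{\tilde h}/4\Omega .\tag{11}
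$$
In the coordinates $x^i/r^2$ the fields $\tilde h,\Omega,\eta$ extend to the origin with Sobolev regularity $W^{2,q}$ for some $q>3$, and $\nu\to1$ there.

Let us call an expression *regular* if it is polynomial in $\nu$, $\Omega_i=\partial_i\Omega$ and $\eta_i=\partial_i\eta$, with coefficients analytic in $\tilde h,\Omega,\eta$. We have $\partial_i\xi=\varphi\,e_i$, where $e_i=\eta_i+\eta\,\Omega_i/2\Omega$. The properties of normal coordinates give
$$
\Gamma(\partial_i\xi,\partial_j\xi)=\varphi\,\Xi_{ij},\qquad R_{ij}=\frac{{\cal G}(\eta,\eta)}{4\Omega}\,\Omega_i\Omega_j+\text{regular},
$$
with $\Xi_{ij}$ regular. The field equations and the conformal transformation law of the Ricci tensor now read
$$
\begin{gathered}
\tilde\nabla^2\eta=-\tilde h^{ij}\Xi_{ij},\qquad\tilde\nabla^2\Omega=6\nu,\qquad\tilde R=\tilde h^{ij}R_{ij},\\
\tilde\nabla_i\tilde\nabla_j\Omega=2\nu\tilde h_{ij}+\Omega(R_{ij}-\tilde R_{ij}),\qquad\partial_i\nu=\tfrac12(R_{ij}-\tilde R_{ij})\tilde\nabla^j\Omega .
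\end{gathered}\tag{12}
$$
The last equation follows by differentiating $4\Omega\nu=|d\Omega|^2_{\tilde h}$. The tensor $R_{ij}$ enters (12) only through its trace, $\Omega R_{ij}$ and $R_{ij}\tilde\nabla^j\Omega$, all of which are regular.

It remains to control the Cotton tensor, which is the curl of $\tilde L_{ij}=\tilde R_{ij}-\frac14\tilde R\tilde h_{ij}$. By conformal invariance it equals the trace-free part of $2{\cal G}(D_i\partial_{[k}\xi,\partial_{j]}\xi)$. Here $D_i\partial_k\xi$ is the covariant Hessian of the harmonic map. Up to terms proportional to $h_{ik}$,
$$
D_i\partial_k\xi=\varphi\Big[\tilde\nabla_i\tilde\nabla_k\eta+\Xi_{ik}+\tfrac12\eta\,(R_{ik}-\tilde R_{ik})+\frac3{2\Omega}(\Omega_ie_k+\eta_i\Omega_k)\Big].\tag{13}
$$
Now ${\cal G}(e_{[k},e_{j]})=0$, while $\Omega e_j$ and $\Omega_{[k}e_{j]}=\Omega_{[k}\eta_{j]}$ are regular. So all negative powers of $\Omega$ cancel. The Cotton tensor is therefore affine in $\tilde\nabla_i\tilde\nabla_k\eta$ and $\tilde R_{ik}$, with regular coefficients. The divergence of $\tilde L_{ij}$ is $\frac14\partial_i\tilde R$.

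These equations hold weakly across the origin, since a point is removable for $L^q$ solutions of first order systems when $q>3$. Pass to harmonic coordinates for $\tilde h$. Suppose that $\tilde h,\Omega,\eta\in W^{k,q}$ and $\nu\in W^{k-1,q}$, which is true for $k=2$. The curl and divergence equations give $\tilde L_{ij}\in W^{k-1,q}$, and hence $\tilde h\in W^{k+1,q}$. Then (12) gains one derivative for $\Omega$, $\eta$ and $\nu$. Thus all fields are smooth.

Collect $\tilde h,\partial\tilde h,\Omega,\partial\Omega,\eta,\partial\eta,\partial^2\eta,\nu,\tilde L_{ij}$ into a vector ${\cal U}$. By (12), the derivatives of any regular expression are analytic functions of ${\cal U}$. Differentiating (12) and taking the divergence of the Cotton equation, we obtain a system $\tilde h^{ij}\partial_i\partial_j{\cal U}={\cal A}({\cal U},\partial{\cal U})$ with ${\cal A}$ analytic. By Morrey's theorem [16], smooth solutions of such a system are analytic. So $\Omega$ and $\eta$ are analytic at infinity.

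We can now prove (9). The twist is $\tau=\tau_A(\xi)\,d\xi^A$ with analytic coefficients. Substituting $\xi=\varphi\eta$ and separating even and odd powers of $\varphi$, we get $\Omega\tau=\tau_0+\varphi\,\tau_1$, where $\tau_0,\tau_1$ are analytic one-forms. Since $\tau=0$, their components satisfy $\tau_0^2=\Omega\,\tau_1^2$. The leading term of $\Omega$ is a positive definite quadratic form in three variables, which is irreducible. Comparing the lowest homogeneous terms, we conclude that $\tau_0=\tau_1=0$. Hence $\tau_0-\varphi\,\tau_1=0$ as well, and this is $\Omega$ times the twist of the map $-\xi$. So (9) holds near infinity. By analyticity it holds wherever $\det X\ne0$.

Let us turn to the mass inequality. From now on one-forms are contracted with $\gamma$. The trace of the second equation in (7) and the Einstein equations give
$$
R_\gamma=2\|S^\circ\|^2+2\|dZ\|^2\ge0,\tag{14}
$$
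where $S^\circ$ is the trace-free part of $S$. Therefore the equation $8\nabla^2_\gamma U=R_\gamma U$ has solutions $U_1,U_2$ with
$$
\partial_nU_1|_{\partial\Sigma}=0,\qquad U_2|_{\partial\Sigma}=0,\qquad U_i=1-A_i/r+O(r^{-2+\epsilon}).\tag{15}
$$
By the maximum principle $U_1>0$ on $\Sigma$, and $U_1>U_2>0$ in the interior.

Bray's theorem [11] concerns a complete asymptotically flat three-manifold with non-negative scalar curvature and compact minimal boundary, not necessarily connected. Let the harmonic function vanishing on the boundary behave as $1-C/r$. Then the ADM mass is at least $C$, with equality only for the exterior Schwarzschild metric.

The metric $U_1^4\gamma$ is scalar-flat, has minimal boundary, and has mass $M-2A_1$. Its harmonic function is $U_2/U_1$, so $C=A_2-A_1$. Thus
$$
M\ge A_1+A_2,\tag{16}
$$
with equality only if $U_1^4\gamma$ is Schwarzschild.

To obtain the opposite inequality, put
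$$
w=\ln(U_1/U_2),\qquad c=\cosh w,\qquad\sigma=\sinh w,\qquad\Pi=\tfrac12(U_1^2+U_2^2).
$$
The matrix $1-W/c^2$ has self-adjoint part $(\sigma^2+ZZ^TG^{-1})/c^2$, which is positive. It therefore has a smooth principal square root $T$, with $s=\frac12{\rm tr}\,T>0$ and $\Delta=\det T>0$. The relation $2sT=T^2+\Delta$ shows that the self-adjoint part of $T$ is positive too. So the operator norm of $(1+T)^{-1}$ is at most one. We define
$$
Y=d\Pi-\Pi\mu,\qquad\mu=\tfrac12{\rm tr}\,J(1-T)=\frac1{2c^2}{\rm tr}\big[(S-dZ\,Z^TG^{-1})(1+T)^{-1}\big].\tag{17}
$$
The second form of $\mu$ follows from $JW=S-dZ\,Z^TG^{-1}$. It shows that $Y$ is smooth also where $\det X=0$.

At the horizon $\|dZ\|$ is bounded by (14), so the entries of $Z$ are bounded. Thus $S-dZ\,Z^TG^{-1}=O(f^{-1/2})$ in norm, while $c^{-2}=O(f)$. Hence $\mu\to0$, and also $\partial_n\Pi=0$ by (15).

At infinity $T^2\to0$, so $s,\Delta\to0$. Since the self-adjoint part of $T$ is positive, this implies $T\to0$. Hence $\mu=\frac12d\ln f+o(r^{-2})$, and
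$$
\int_\Sigma{\rm div}_\gamma Y=4\pi(A_1+A_2-M).\tag{18}
$$

We now compute the integrand where $\det X\neq0$. From (7) and (8) we have $\nabla\!\cdot\!J=2K\!\cdot\!J$ in the metric $h$, and $dW=2JW-2WS$. The latter gives
$$
d(T^2)=2[J,T^2]+2(1-T^2)(K+d\ln c).
$$
Let $\Lambda A=TA+AT$. Since $d(T^2)=\Lambda\,dT$,
$$
dT=2[J,T]-2TK+2\Lambda^{-1}(K+TKT)+(T^{-1}-T)\,d\ln c .\tag{19}
$$
Introduce the one-forms
$$
y_\pm=\tfrac12{\rm tr}(JT^{\pm1}),\qquad\zeta=y_+-y_-,\qquad B=2\Lambda^{-1}(J+TJT).
$$
The operator $\Lambda$ is symmetric for the form ${\rm tr}(AA')$ and commutes with $A\mapsto TAT$. The commutator in (19) drops out of ${\rm tr}(J\cdot dT)$. Using $K^*=K$, which follows from (9), we find
$$
{\rm div}_\gamma\,\mu+\tfrac12d\ln f\cdot\mu=f\,\nabla\!\cdot\!\mu=2\langle K,J\rangle-\langle K,B\rangle+\zeta\cdot d\ln c .\tag{20}
$$
The equations for $U_1,U_2$ give
$$
2\nabla^2_\gamma\Pi=\Pi\big[(d\ln\Pi)^2+dw^2/c^2+\tfrac12R_\gamma\big].
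$$
Combining this with (14) and (20), we obtain
$$
\begin{aligned}
\frac2\Pi\,{\rm div}_\gamma Y={}&(d\ln\Pi-\mu)^2+\Big(\frac{dw}c-\sigma\zeta\Big)^2-\mu^2-\sigma^2\zeta^2+\mu\cdot{\rm tr}\,S\\
&+\|S^\circ\|^2+\|dZ\|^2-4\langle K,J\rangle+2\langle K,B\rangle .
\end{aligned}\tag{21}
$$

The rest is algebra at one point, done separately for each component of the one-forms in an orthonormal frame. Choose a basis in which $G=1$. Write a real $2\times2$ matrix as a pair $(A_+,A_-)$ acting on the complex plane by $x\mapsto A_+x+A_-\bar x$. Then
$$
AA'=(A_+A'_++A_-\bar A'_-,\;A_+A'_-+A_-\bar A'_+),\qquad A^*=(\bar A_+,A_-),
$$
and $\langle A,A'\rangle={\rm Re}(A_+\bar A'_++A_-\bar A'_-)$. After a rotation of the basis,
$$
T=(s+i\beta,\ \delta),\qquad J=(j_0,\ j),\qquad K=(k_0,\ k),\qquad j=j_1+ij_2,
$$
with $\beta,\delta$ real. The components $j_0,k_0$ are real by (9). Hence
$$
\Delta=s^2+\beta^2-\delta^2,\qquad y_+=sj_0+\delta j_1,\qquad\Delta y_-=sj_0-\delta j_1,\qquad\mu=j_0-y_+ .
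$$
Define
$$
\begin{gathered}
m=\delta j_2+\beta y_-,\qquad n=\frac{\delta j_2+\beta y_+}{s^2},\\
\theta=\frac{(\Delta-i\beta)j+\delta y_+}s,\qquad\psi=\frac{(1+i\beta)j-\delta y_-}s,\qquad\Psi=(y_--in,\ \psi).
\end{gathered}\tag{22}
$$
The Cayley–Hamilton theorem gives $\Lambda^{-1}A=(A+\Delta T^{-1}AT^{-1})/4s$. Also
$$
(TJT)_-=\Delta j+2\delta y_+,\qquad \Delta(T^{-1}JT^{-1})_-=j-2\delta y_- .
$$
It follows that ${\rm Re}\,B_+=y_++y_-$ and $B_-=\theta+\psi$. With ${\rm tr}\,S=2(k_0+j_0)$ and $\|S^\circ\|^2=|k+j|^2$, the terms of (21) after the first two squares become
$$
|k+\theta|^2+\|dZ\|^2-2\langle K,J-\Psi\rangle+\|J\|^2-y_+^2-|\theta|^2-\sigma^2\zeta^2 .\tag{23}
$$
Let $H=1-W=c^2T^2-\sigma^2$. Then $dZ\,Z^T=K+JH$, and $ZZ^T$ is the symmetric part of $H$. Therefore
$$
\|dZ\|^2-2\langle K,J-\Psi\rangle=\|dZ-(J-\Psi)Z\|^2+\langle(J+\Psi)H,\,J-\Psi\rangle .\tag{24}
$$
Using $c^2-\sigma^2=1$, we arrive at
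$$
\begin{aligned}
\frac2\Pi\,{\rm div}_\gamma Y={}&(d\ln\Pi-\mu)^2+\Big(\frac{dw}c-\sigma\zeta\Big)^2+|k+\theta|^2\\
&+\|dZ-(J-\Psi)Z\|^2+c^2I_1+\sigma^2I_2,
\end{aligned}\tag{25}
$$
where
$$
\begin{aligned}
I_1&=\|J\|^2-y_+^2-|\theta|^2+\langle(J+\Psi)T,\,(J-\Psi)T^*\rangle,\\
I_2&=y_+^2+|\theta|^2+\|\Psi\|^2-2\|J\|^2-\zeta^2 .
\end{aligned}
$$

To evaluate $I_1$, split $T$ into its symmetric part $T_s=(s,\delta)$ and antisymmetric part $T_a=(i\beta,0)$. The scalar product in $I_1$ equals $\|E_1\|^2-\|E_2\|^2$, where by (22)
$$
\begin{aligned}
E_1&=JT_s+\Psi T_a=(y_++\beta n+im,\ \ \theta+i\delta m/s),\\
E_2&=\Psi T_s+JT_a=(j_0-\beta m/s,\ \ j-i\delta n).
\end{aligned}
$$
Expanding, and using $\delta\,{\rm Im}\,\theta+\beta j_0=\Delta m/s$ and $\delta j_2+\beta y_+=s^2n$, we get
$$
I_1=\Big(2+\frac\Delta{s^2}\Big)m^2+(s^2+\Delta)\,n^2 .\tag{26}
$$
For $I_2$ we use $y_+-\Delta y_-=2\delta j_1$ and $\Delta y_+y_-=s^2j_0^2-\delta^2j_1^2$. These give
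$$
s^2\big({\rm Re}\,\theta\bar\psi+y_+y_--\|J\|^2\big)=-(\delta j_2+\beta y_-)(\delta j_2+\beta y_+)=-s^2mn,
$$
and hence
$$
I_2=|\theta-\psi|^2+(n-m)^2-m^2 .\tag{27}
$$
Since $c>\sigma$ and $\Delta>0$,
$$
c^2I_1+\sigma^2I_2\ \ge\ c^2(m^2+s^2n^2)+\sigma^2|\theta-\psi|^2 .\tag{28}
$$

Thus ${\rm div}_\gamma Y\ge0$ on a dense set, and by continuity everywhere. By (18), $M\le A_1+A_2$, so equality holds in (16). Therefore $U_1^4\gamma$ is the exterior Schwarzschild metric. The horizon is a single sphere, and the level surfaces of $w$ are the round spheres of this metric.

Moreover, all the squares in (25) and (28) vanish. Evaluate them on a vector tangent to a level surface of $w$, at a point where $\det X\ne0$. Then $\zeta=0$, so $y_+=y_-\equiv y$. Together with $m=0$ and $\theta=\psi$ this gives
$$
2\delta j+(\Delta-1+2i\beta)\,y=0,\qquad(\Delta-1-2i\beta)\,j+2\delta y=0 .\tag{29}
$$
Up to sign, the determinant of this system is
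$$
(\Delta+1)^2-4s^2=\det(1-T^2)=c^{-4}\det W\neq0 .
$$
Hence $J=\Psi=0$ on such a vector. It follows that $dZ$, $d\Pi$ and $S=JW+dZ\,Z^TG^{-1}$ vanish on it as well. By continuity $G$, $Z$ and $\Pi$ are functions of $w$ alone. So is $U_1=(\Pi e^w/c)^{1/2}$, and the whole solution is spherically symmetric.

It remains to integrate the radial equations. Write $h=d\rho^2+a(\rho)\,d\omega^2$. The angular Ricci components vanish, so $a''=2$. At a non-degenerate horizon $a$ has a simple zero, and we may take $a=\rho^2-M_0^2$ with $M_0>0$.

Use the harmonic coordinate $\lambda=\int_\rho^\infty d\rho/a$, and let $S$ now stand for $\frac12\dot GG^{-1}$. Equations (7) give
$$
\dot Z=G{\cal Q},\qquad \dot S=G{\cal Q}{\cal Q}^T,
$$
where the constant matrix ${\cal Q}$ has rows $\sqrt2Q^a$ and $\sqrt2P^a$. The self-adjoint matrix $N=S^2-G{\cal Q}{\cal Q}^T$ then obeys $\dot N=[S,N]$, so its eigenvalues are constant. At the horizon $G\to0$, and $S\to-M_0$ by (ii). Hence $N=M_0^2$ identically.

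At infinity this reads $S^2=M_0^2+{\cal Q}{\cal Q}^T$, so one duality rotation diagonalizes both $S$ and ${\cal Q}{\cal Q}^T$. The equation $\dot S=S^2-M_0^2$ keeps $G$ diagonal. Its solution is
$$
G_{ii}=\frac{\rho^2-M_0^2}{(\rho+M_i)^2},
$$
with $M_i^2$ as in (3). The $M_i$ must be positive, because $G$ is finite outside the horizon and vanishes on it. Integrating $\dot Z=G{\cal Q}$ we obtain (3), which completes the proof.

In the curvature coordinate $r^2=(\rho+M_1)(\rho+M_2)$ the metric function is
$$
f=1-\frac{2M}r\sqrt{1+\frac{D^2}{r^2}}+\frac{Q^2+P^2}{r^2},\qquad D=\frac{M_1-M_2}2 .\tag{30}
$$
This is the variable-mass Reissner–Nordström form of [3] with zero NUT charge. Since $M$ increases with $M_0$, a static non-degenerate black hole is fixed by $M$, $Q^a$, $P^a$ and the asymptotic values of the scalars. It exists precisely when
$$
M^2>\tfrac12(Q^2+P^2)+\sqrt{Q^2P^2-(Q^aP^a)^2}\,.
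$$
Thus no static equilibrium of two or more non-extremal black holes exists, whatever their charges. The truncation in which the axion vanishes and the electric and magnetic fields lie in orthogonal $U(1)$ sectors is, up to duality, forced by the field equations. For $p=6$ this is the static uniqueness theorem for the bosonic sector of pure $N=4$ supergravity.

The non-degeneracy assumption cannot be dropped, since multi-centre extremal solutions exist [18]. We have not classified configurations with degenerate horizons, nor those of theories with additional moduli fields.
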